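\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problems}[theorem]{Problems}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\cl}{\overline}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}[2]{\langle #1 , #2 \rangle}
\newcommand{\nuc}[1]{\| #1 \|_{\mathrm{nuc}}}
\newcommand{\til}{\widetilde}

\begin{document}

\begin{center}
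	\begin{LARGE}
		{\bf Two problems on irregular vectors and direct sums}
	\end{LARGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
	We give negative answers to a question of Bernardes, Bonilla, M\"uller and Peris and to a question of Shkarin. First, we show that every separable infinite-dimensional Banach space supports a densely Li-Yorke chaotic operator with no dense irregular manifold. The operator is even recurrent, densely distributionally chaotic and densely mean Li-Yorke chaotic, and yet every dense subspace contains a vector whose orbit tends to infinity. Second, we construct on Hilbert space a hypercyclic operator which is not weakly mixing and which is not symmetric with respect to any non-zero continuous bilinear form.
\end{abstract}

{\small\noindent\textbf{2020 Mathematics Subject Classification}: 47A16, 37B20, 46B87.\\
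\textbf{Key words and phrases}: Linear dynamics, Li-Yorke chaos, irregular vectors, dense lineability, recurrence, weak mixing.}

\section{Introduction}

Let $T:X\longrightarrow X$ be a {\em continuous linear operator} on a {\em separable infinite-dimensional Banach space} $X$, and write
\[
\orb_T(x) := \{ T^nx \ ; \ n\geq 0 \}
\]
for the orbit of $x\in X$. When this orbit is dense, both $x$ and $T$ are called {\em hypercyclic}. The hypercyclic vectors of a hypercyclic operator form a large set in two different senses. This set is co-meager, and by the Herrero-Bourdon theorem it is also {\em dense lineable}: together with the zero-vector it contains a dense vector subspace (see \cite[Theorems~2.19 and 2.55]{GrPe}). For the other typical behaviours studied in Linear Dynamics, it is a basic problem to decide whether the first kind of largeness still implies the second.

For {\em recurrence} this problem is settled. A vector $x$ is {\em recurrent} if $x\in\cl{\orb_T(Tx)}$, and $T$ is {\em recurrent} if such vectors are dense. Grivaux, L\'opez-Mart\'inez and Peris \cite{GLP} found recurrent operators $T$ for which $T\oplus T$ is not recurrent, and L\'opez-Mart\'inez and Menet \cite{LM} then found recurrent operators whose recurrent vectors do not form a dense lineable set. Both constructions work in every separable infinite-dimensional Banach space, and both go back to Aug\'e \cite{Auge}.

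The same problem had been raised earlier for {\em Li-Yorke chaos}. In the linear setting this notion and its main variants are described by the behaviour of single orbits (see \cite{Beauzamy,BBMaP,BBMP13,BBP}). A vector $x\in X$ is called
\begin{enumerate}[--]
	\item {\em irregular} if $\liminf_{n}\|T^nx\|=0$ and $\limsup_{n}\|T^nx\|=\infty$;

	\item {\em distributionally irregular} if, for every $\eps>0$, the sets $\{n \ ; \ \|T^nx\|<\eps\}$ and $\{n \ ; \ \|T^nx\|>1/\eps\}$ both have upper density $1$;

	\item {\em absolutely mean irregular} if the averages $\frac1L\sum_{n=1}^L\|T^nx\|$ have lower limit $0$ and upper limit $\infty$.
\end{enumerate}
The operator $T$ is {\em densely Li-Yorke chaotic}, {\em densely distributionally chaotic} or {\em densely mean Li-Yorke chaotic} exactly when the respective set of vectors is co-meager (see \cite{BBMP15}, \cite{BBMP13} and \cite{BBP}), and the reader may take this as the definition. A vector subspace whose non-zero elements are all irregular is called an {\em irregular manifold}. In 2015 Bernardes, Bonilla, M\"uller and Peris asked:

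\begin{question}[\textbf{\cite[Problem~1]{BBMP15}}]\label{Q:manifold}
	Does every densely Li-Yorke chaotic operator admit a dense irregular manifold?
\end{question}

The answer is positive under several additional hypotheses, for instance when the orbits of a dense set of vectors converge to $0$ (see \cite{BBMP15}, and \cite{BBMP13,BBP} for the two variants). It is negative if the powers of $T$ are replaced by an arbitrary sequence of operators (see \cite{AS,Saavedra}). For a single operator the question is recorded as open in the 2026 paper \cite{Saavedra}. The examples of \cite{GLP,LM} cannot help here: they satisfy $PT=P$ for a non-zero finite-rank projection $P$, so all their irregular vectors lie in the kernel of $P$.

Our main result, Theorem~\ref{The:main}, answers Question~\ref{Q:manifold} negatively in every separable infinite-dimensional Banach space. We construct a nuclear perturbation of the identity whose typical vector is recurrent, irregular in the three senses above, and even hypercyclic in the closed subspace spanned by its orbit. Nevertheless, every dense subspace contains a vector whose orbit tends to infinity. A single operator thus shows that the Herrero-Bourdon theorem extends to none of the three kinds of chaos, and it also recovers \cite[Theorem~2.1]{LM}.

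The obstruction in this example is a bilinear form, and this leads to our second problem. We say that $T$ is {\em symmetric with respect to} a bilinear map $b$ defined on $X\times X$ if
\begin{equation}\label{eq:symmetric}
	b(Tx,y)=b(x,Ty) \quad \text{ for all } x,y\in X.
\end{equation}
Herrero \cite{Herrero} asked whether every hypercyclic operator $T$ is {\em weakly mixing}, which means that $T\oplus T$ is hypercyclic, and De la Rosa and Read \cite{DR} showed that the answer is no. If \eqref{eq:symmetric} holds, then the $(T\oplus T)$-orbit of $(x,y)$ stays in the subspace $\{(u,v) \ ; \ b(u,y)=b(x,v)\}$, so a non-zero continuous form $b$ rules out weak mixing. This is the mechanism behind the examples of Bayart and Matheron on the classical spaces \cite{BM07}, the example of Shkarin with spectrum $\{1\}$ \cite{Shk10}, and the very recent Hilbert space example in which every non-zero vector is hypercyclic \cite{Inv}. In 2008 Shkarin asked whether it is the only possible one:

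\begin{question}[\textbf{\cite[Problem~13.15]{Shk08}}]\label{Q:form}
	Let $T$ be a hypercyclic operator on a Banach space which is not weakly mixing. Must $T$ be symmetric with respect to some non-zero continuous (symmetric) bilinear form?
\end{question}

In Section~\ref{Sec:irregular} we solve Question~\ref{Q:manifold}. In Section~\ref{Sec:forms}, which can be read independently, we answer Question~\ref{Q:form} negatively on $c_0(\NN)$ and on every $\ell^p(\NN)$, $1\leq p<\infty$. Section~\ref{Sec:final} contains some comments and problems. General background can be found in the books \cite{BM,GrPe}.

\subsection{Notation}\label{Sec:notation}

The scalar field $\KK$ is $\RR$ or $\CC$. For $x\in X$ and $x^*\in X^*$ we write $x\otimes x^*$ for the operator $y\mapsto\ep{x^*}{y}x$. The {\em nuclear norm} $\nuc{S}$ of an operator $S$ is the infimum of $\sum_j\|x_j\|\|x_j^*\|$ over all representations $S=\sum_j x_j\otimes x_j^*$. It dominates the operator norm, and it is complete on the space of nuclear operators.

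By the theorem of Ovsepian and Pe\l czy\'nski \cite{OP}, every separable infinite-dimensional Banach space $X$ has a sequence $(e_k,e_k^*)_{k\in\NN}\subset X\times X^*$ such that:
\begin{enumerate}[$\bullet$]
	\item $\ep{e_k^*}{e_j}$ equals $1$ if $k=j$ and $0$ otherwise;

	\item $c_{00}:=\lspan\{e_k \ ; \ k\in\NN\}$ is dense in $X$;

	\item $\|e_k\|=1$ and $\|e_k^*\|\leq K$ for all $k\in\NN$, for some constant $K$.
\end{enumerate}
We fix such a sequence, taking the canonical one when $X$ is $c_0(\NN)$ or $\ell^p(\NN)$. We set $X_m:=\lspan\{e_1,\dots,e_m\}$ and $P_m:=\sum_{k\leq m}e_k\otimes e_k^*$. We will also use the seminorms
\[
|x|_d:=\max_{1\leq k\leq 2d}|\ep{e_k^*}{x}|, \qquad\text{which satisfy}\qquad |x|_d\leq|x|_{d+1}\leq K\|x\|.
\]

\section{Co-meager but not dense lineable sets of irregular vectors}\label{Sec:irregular}

The answer to Question~\ref{Q:manifold} is contained in the following result:

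\begin{theorem}\label{The:main}
	Let $X$ be a real or complex separable infinite-dimensional Banach space. There exist a nuclear operator $A:X\longrightarrow X$ and a non-zero continuous alternating bilinear form $\Omega$ on $X$ such that $T:=e^A$ has the following properties:
	\begin{enumerate}[{\em(a)}]
		\item There is a co-meager set of vectors $x$ which are recurrent, distributionally irregular and absolutely mean irregular, and for which $\cl{\orb_T(x)}$ is a vector subspace.

		\item If $\Omega(x,y)\neq0$, then $n^{-r}\left(\|T^nx\|+\|T^ny\|\right)\to\infty$ for every $r\in\NN$.

		\item Every vector subspace of $X$ whose closure has finite codimension contains a vector $x$ with $\|T^nx\|\to\infty$.
	\end{enumerate}
	In particular, $T$ is densely Li-Yorke chaotic and has no dense irregular manifold.
\end{theorem}

Note that, by (b), the $(T\oplus T)$-orbit of every pair in a dense open subset of $X\oplus X$ tends to infinity. Hence none of the three notions of dense chaos passes from $T$ to $T\oplus T$.

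The operator $A$ will be a limit of finite-rank nilpotent operators, each consisting of two Jordan chains of the same length. Such an operator splits into two chains in many ways, and any given vector $u$ can be placed in one of them. We prolong that chain as a {\em backward} shift, which creates vectors near $u$ with the desired behaviour. We prolong the other chain as a {\em forward} shift, which forces growth. The form $\Omega$ pairs the two chains and does not depend on the splitting. It guarantees that, whichever $u$ is treated, the forward chain detects one of $x,y$ as soon as $\Omega(x,y)\neq0$.

\subsection{Two lemmas on polynomials}

For $m\in\NN$ let $R_m:=\KK[z]/(z^m)$. We regard power series as elements of $R_m$ by truncation, and for $\xi=\sum_{j<m}\xi_jz^j\in R_m$ we write $\|\xi\|_\infty:=\max_j|\xi_j|$. The first lemma deals with the forward chain.

\begin{lemma}\label{Lem:forward}
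	Given $d,p\in\NN$ there is $C>0$ such that, for every $\xi\in R_{2d+p}$ and $n\geq1$,
	\[
	\max_{0\leq j<d}|\xi_j|\leq\frac{C}{n}\left(\|\xi\|_\infty+n^{-p}\|e^{nz}\xi\|_\infty\right).
	\]
\end{lemma}
\begin{proof}
	The functions $z^je^z$ ($0\leq j<d$) and $z^j$ ($0\leq j<d+p$) form a basis of solutions of a linear differential equation of order $2d+p$ with constant coefficients. A solution vanishing to order $2d+p$ at the origin is zero, so these functions also form a basis of $R_{2d+p}$. Let $\xi':=e^{nz}\xi$. Replacing $z$ by $z/n$ in this equality and rearranging we get, in $R_{2d+p}$,
	\[
	\sum_{j<d}\frac{\xi_j}{n^j}z^je^z-\sum_{j<d+p}\frac{\xi'_j}{n^j}z^j=\sum_{j\geq d+p}\frac{\xi'_j}{n^j}z^j-\sum_{j\geq d}\frac{\xi_j}{n^j}z^je^z.
	\]
	The norm of the right-hand side is at most a constant times $n^{-d}(\|\xi\|_\infty+n^{-p}\|\xi'\|_\infty)$. The same is then true of its coordinates in the previous basis, and in particular of $\xi_j/n^j$ for $j<d$. It remains to multiply by $n^j\leq n^{d-1}$.
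\end{proof}

The backward chain will be identified with differentiation on a space of polynomials, so that its exponential acts by translations. For a polynomial $h$, for $s\in\RR$ and for $M\geq1$ we write
\[
\tau_sh:=h(\cdot+s) \qquad\text{and}\qquad \|h\|_M:=\sum_{j\geq0}j!\left(M\log^2(j+2)\right)^j|h^{(j)}(0)|.
\]
The hypercyclicity of $I+B$ and $e^B$ for a weighted backward shift $B$ is classical (see \cite{Salas,DSW}). We also need orbits which are small {\em on average}, and we obtain them from the Fej\'er kernel. We will use the following consequence of V.~Markov's inequality (see \cite[Chapter~5]{BE}): if $h$ is a polynomial of degree at most $\nu$ and $J\subset\RR$ is a compact interval of length $|J|>0$, then
\begin{equation}\label{eq:Markov}
	j!\,\sup_J|h^{(j)}|\leq\left(\frac{2\nu^2}{|J|}\right)^j\sup_J|h| \quad \text{ for every } j\geq0.
\end{equation}
Indeed, on $[-1,1]$ Markov's constant for the $j$-th derivative is $\prod_{i=0}^{j-1}\frac{\nu^2-i^2}{2i+1}\leq\nu^{2j}/j!$.

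\begin{lemma}\label{Lem:backward}
	Let $M\geq1$ and let $g,h$ be polynomials. There exist sequences of polynomials $(h_t)_{t\geq2}$ and $(\til h_t)_{t\geq2}$, and positive integers $L_t\to\infty$, such that the four quantities
	\[
	\|h_t-h\|_M,\qquad \|\til h_t-h\|_M,\qquad \frac1{L_t}\sum_{n=1}^{L_t}\|\tau_nh_t\|_M,\qquad \|\tau_{L_t}\til h_t-g\|_M
	\]
	tend to $0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
	Fix $d\in\NN$ larger than the degrees of $g$ and $h$. For an integer $t\geq2$ put $m:=t^d$ and $L=L_t:=tm^2=t^{2d+1}$. There is a polynomial $\varphi$ of degree $m-1$ such that
	\[
	\varphi(L\sin^2\theta)=\left(\frac{\sin m\theta}{m\sin\theta}\right)^2.
	\]
	It satisfies $\varphi(0)=1$ and $0\leq\varphi(s)\leq\min\{1,t/s\}$ for $0<s\leq L$. Define
	\[
	\psi:=1-(1-\varphi^{2d})^d \qquad\text{and}\qquad h_t:=h\psi.
	\]
	Then $h_t$ has degree at most $2d^2m$, and $h_t-h$ vanishes to order at least $d$ at the origin. Moreover, $0\leq\psi\leq d\varphi^{2d}$ on $[0,L]$ and $|h(s)|=O((1+s)^{d-1})$ for $s\geq0$. Hence there is a constant $C$, independent of $t$, such that
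	\begin{equation}\label{eq:sup}
		\sup_{[0,L]}|h_t|\leq Ct^{d-1} \qquad\text{and}\qquad \sup_{[t^2,L]}|h_t|\leq Ct^{-2}.
	\end{equation}

	Let $J$ be one of these two intervals, so that $|J|\geq L/2$, and let $s\in J$. By \eqref{eq:Markov}, the $j$-th term of the sum defining $\|\tau_sh_t\|_M$ is at most $\rho_t^j\sup_J|h_t|$, where
	\[
	\rho_t:=\frac{16d^4M\log^2(2d^2t^d+2)}{t}.
	\]
	Here we have used that this term vanishes for $j>2d^2m$. Let $t$ be so large that $\rho_t\leq1/2$. The derivatives of $h_t-h$ at $0$ vanish for $j<d$ and coincide with those of $h_t$ for $j\geq d$, so
	\[
	\|h_t-h\|_M\leq2\rho_t^d\cdot Ct^{d-1}\longrightarrow0.
	\]
	By \eqref{eq:sup} we also have $\|\tau_sh_t\|_M\leq2Ct^{d-1}$ for $s\in[0,L]$ and $\|\tau_sh_t\|_M\leq2Ct^{-2}$ for $s\in[t^2,L]$. Therefore
	\[
	\|\tau_Lh_t\|_M\longrightarrow0 \qquad\text{and}\qquad \frac1L\sum_{n=1}^L\|\tau_nh_t\|_M\leq2C\left(t^{-d}+t^{-2}\right)\longrightarrow0.
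	\]

	Finally, let $g_t(s):=g(-s)\psi(s)$. The same estimates show that $g_t\to g(-\,\cdot)$ and $\tau_Lg_t\to0$ for the norm $\|\cdot\|_M$. This norm is invariant under the change of variable $s\mapsto-s$, so the polynomials $\til h_t(s):=h_t(s)+g_t(L-s)$ satisfy $\til h_t\to h$ and $\tau_L\til h_t\to g$.
\end{proof}

\subsection{Finite-rank models}

\begin{definition}
	A {\em model of length $d$} is a basis $(f_j,b_j)_{0\leq j<d}$ of $X_{2d}$. Let $(f_j^*,b_j^*)_{0\leq j<d}$ be its dual basis in $\lspan\{e_1^*,\dots,e_{2d}^*\}$. The {\em pair} $(A,\Omega)$ of the model consists of the operator and the alternating form defined on $X$ by
	\begin{align*}
		A&:=\sum_{j=1}^{d-1}\left(f_j\otimes f_{j-1}^*+b_{j-1}\otimes b_j^*\right),\\
		\Omega(x,y)&:=\sum_{j=0}^{d-1}\left(\ep{f_j^*}{x}\ep{b_j^*}{y}-\ep{b_j^*}{x}\ep{f_j^*}{y}\right).
	\end{align*}
\end{definition}

\begin{lemma}\label{Lem:rotate}
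	Let $(A,\Omega)$ be the pair of a model of length $d$. Then $A$ is symmetric with respect to $\Omega$. Moreover, for every $u\in X_{2d}$ there is a model $(f_j,b_j)_{0\leq j<d}$ with the same pair $(A,\Omega)$ such that $u\in\lspan\{b_0,\dots,b_{d-1}\}$.
\end{lemma}
\begin{proof}
	Both $A$ and $\Omega$ factor through $P_{2d}$, so it suffices to work on $X_{2d}$. Use the given model to identify $X_{2d}$ with $R_d^2$ by
	\[
	f_j=(z^j,0) \qquad\text{and}\qquad b_j=(0,z^{d-1-j}).
	\]
	Then $A$ is the multiplication by $z$, and $\Omega(x,y)$ is the coefficient of $z^{d-1}$ in $\det(x,y)\in R_d$. This proves the first statement. It also shows that the image of the model under any $2\times2$ matrix over $R_d$ of determinant $1$ is a model with the same pair.

	We may assume that $u\neq0$ and write $u=z^k(\alpha,\beta)$, where $k<d$ and one of $\alpha,\beta$ is invertible in $R_d$. Then $(\alpha,\beta)$ is the second column of a matrix of determinant $1$, whose first column is $(\beta^{-1},0)$ or $(0,-\alpha^{-1})$. This matrix sends $b_{d-1-k}$ to $u$.
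\end{proof}

The next lemma is the inductive step. It is essential that the same integer $N$ appears in (ii) and (iii): the old growth is preserved until the new one takes over.

\begin{lemma}\label{Lem:step}
	Let $(A,\Omega)$ be the pair of a model of length $d$, let $u\in X_{2d}$, let $q$ be a polynomial and let $p\in\NN$. There exist a model of length $D>d$ with pair $(A',\Omega')$, integers $N,L\geq p$ and vectors $u',u''\in X$ such that:
	\begin{enumerate}[{\em(i)}]
		\item $\nuc{A'-A}<1/p$ and $\|\Omega'-\Omega\|<1/p$;

		\item $|e^{nA'}x-e^{nA}x|_d\leq1/p$ whenever $1\leq n\leq N$ and $\|x\|\leq1$;

		\item $|e^{nA'}x|_D+|e^{nA'}y|_D\geq n^p$ whenever $n\geq N$, $\|x\|,\|y\|\leq1$ and $|\Omega(x,y)|\geq1/p$;

		\item $\|u'-u\|<1/p$, $\|u''-u\|<1/p$ and
		\begin{equation}\label{eq:open}
			\frac1L\sum_{n=1}^L\|e^{nA'}u'\|<\frac1p, \qquad \|e^{LA'}u''-q(A)u\|<\frac1p.
		\end{equation}
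	\end{enumerate}
\end{lemma}
\begin{proof}
	By Lemma~\ref{Lem:rotate} we may assume that $u\in\lspan\{b_0,\dots,b_{d-1}\}$. Put
	\[
	w_j:=\frac{1}{j\log^2(j+2)} \qquad\text{and}\qquad W_j:=w_1\cdots w_j \qquad (j\geq1).
	\]
	Given parameters $0<\eps<1$ and $0<\delta\leq\eps/2$ we define
	\[
	f_j:=\eps^{j-d+1}W_j\,e_{2j+1} \qquad\text{and}\qquad b_j:=\frac{1}{\delta^{j-d+1}W_j}\,e_{2j+2} \qquad\text{for every } j\geq d.
	\]
	For each $D\geq2d+p$ the family $(f_j,b_j)_{0\leq j<D}$ is a model, whose dual functionals of index $j<d$ are the old ones. Its pair $(A',\Omega')$ satisfies $A'=A+F+B$, where
	\[
	F:=\sum_{j=d}^{D-1}f_j\otimes f_{j-1}^* \qquad\text{and}\qquad B:=\sum_{j=d}^{D-1}b_{j-1}\otimes b_j^*.
	\]
	For $j>d$ we have $\|f_j\|\|f_{j-1}^*\|\leq K\eps w_j$ and $\|b_{j-1}\|\|b_j^*\|\leq K\delta w_j$, while for $j=d$ these products are fixed multiples of $\eps$ and $\delta$. Also $\|f_j^*\|\|b_j^*\|\leq K^2(\delta/\eps)^{j-d+1}$ for $j\geq d$. Since $\sum_jw_j<\infty$, there is a constant $C_1$, independent of $\eps$, $\delta$ and $D$, such that
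	\begin{equation}\label{eq:small}
		\nuc{F}\leq C_1\eps, \qquad \nuc{B}\leq C_1\delta, \qquad \|\Omega'-\Omega\|\leq4K^2\delta/\eps.
	\end{equation}
	We now choose $\eps$, $N$, $\delta$ and $D$, in this order.

	\medskip
	\noindent\textbf{Choice of $\eps$.} Fix $\eps$ with $C_1\eps<1/(2p)$. Then $\nuc{F}+\nuc{B}<1/p$ for all $\delta$ and $D$, which gives the first half of (i).

	\medskip
	\noindent\textbf{Choice of $N$.} Consider the map
	\[
	Q:X\longrightarrow R_{2d+p}\ , \quad x\longmapsto\sum_{j<2d+p}\ep{f_j^*}{x}z^j,
	\]
	which depends neither on $\delta$ nor on $D$. Since $f_0^*\circ A'=0$ and $f_j^*\circ A'=f_{j-1}^*$ for $1\leq j<D$, we have $QA'x=zQx$ and hence $Qe^{nA'}x=e^{nz}Qx$. Moreover, $\|Qx\|_\infty$ is at most a constant times $|x|_{2d+p}$, and $|x|_{2d+p}\leq|x|_D\leq K\|x\|$. For $\|x\|,\|y\|\leq1$ we have
	\[
	|\Omega(x,y)|\leq\sum_{j<d}\|b_j^*\|\left(|\ep{f_j^*}{x}|+|\ep{f_j^*}{y}|\right).
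	\]
	Applying Lemma~\ref{Lem:forward} to $Qx$ and $Qy$ we find a constant $C_2$, independent of $\delta$ and $D$, such that
	\[
	|\Omega(x,y)|\leq\frac{C_2}{n}\left(1+\frac{|e^{nA'}x|_D+|e^{nA'}y|_D}{n^p}\right) \quad\text{ for all } n\geq1 \text{ and } \|x\|,\|y\|\leq1.
	\]
	Fix an integer $N\geq\max\{p,2pC_2\}$. Then (iii) holds for all $\delta$ and $D$.

	\medskip
	\noindent\textbf{Choice of $\delta$.} We have $P_{2d}F=0$ and $P_{2d}A=AP_{2d}$, so $P_{2d}e^{n(A+F)}=e^{nA}P_{2d}=P_{2d}e^{nA}$ for every $n$. Thus, for $1\leq n\leq N$ and $\|x\|\leq1$,
	\[
	|e^{nA'}x-e^{nA}x|_d\leq K\left\|e^{n(A+F+B)}-e^{n(A+F)}\right\|\leq KN\,C_1\delta\,e^{N(\|A\|+1)}.
	\]
	By this inequality and \eqref{eq:small} we can fix $\delta$ so small that (ii) and the second half of (i) hold for all $D$.

	\medskip
	\noindent\textbf{Choice of $D$.} The vectors $b_j$ are now fixed for all $j\geq0$. To each polynomial $h$ we associate the vector
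	\[
	[h]:=\sum_{j\geq0}h^{(j)}(0)\,b_j.
	\]
	Let $M:=1/\delta$. For $j\geq d$ we have $\|b_j\|\leq j!(M\log^2(j+2))^j$, so the map $h\mapsto[h]$ is continuous for the norm $\|\cdot\|_M$. If $\deg h<D$, then $A'[h]=[h']$, and Taylor's formula gives
	\begin{equation}\label{eq:translation}
		e^{nA'}[h]=[\tau_nh] \quad\text{ for every } n\geq 1.
	\end{equation}
	The subspace $\lspan\{b_0,\dots,b_{d-1}\}$ is $A$-invariant, so $u=[h]$ and $q(A)u=[g]$ for some polynomials $h$ and $g$. Apply Lemma~\ref{Lem:backward} to them and set
	\[
	u':=[h_t], \qquad u'':=[\til h_t], \qquad L:=L_t.
	\]
	If $t$ is large enough, and if $D\geq2d+p$ exceeds the degrees of $h_t$ and $\til h_t$, then $L\geq p$ and (iv) follows from \eqref{eq:translation}.
\end{proof}

\subsection{The limit operator}

Let $\Dc\subset c_{00}$ be a countable dense subset of $X$ containing $0$, and let $\Qc$ be the set of polynomials over $\KK$ whose coefficients have rational real and imaginary parts. Fix a sequence $(u_k,q_k)_{k\in\NN}$ in $\Dc\times\Qc$ which takes every value infinitely often and satisfies $u_k\in X_{2k}$.

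We start with $p_1:=4$ and with the model $(f_0,b_0)=(e_1,e_2)$ of length $d_1=1$, whose pair satisfies $A_1=0$ and $\Omega_1(e_1,e_2)=1$. Suppose that we have an integer $p_k$ and a model of length $d_k\geq k$ with pair $(A_k,\Omega_k)$. Lemma~\ref{Lem:step}, applied with $u_k$, $q_k$ and $p_k$, gives a model of length $d_{k+1}>d_k$ with pair $(A_{k+1},\Omega_{k+1})$, integers $N_k,L_k\geq p_k$ and vectors $u_k',u_k''$. We then choose
\[
p_{k+1}>\max\{2p_k,N_k\}
\]
so large that the two strict inequalities \eqref{eq:open} remain true when $A_{k+1}$ is replaced by any operator at distance at most $2/p_{k+1}$ from it.

The sequence $(N_k)_{k\in\NN}$ is strictly increasing, and $\sum_{j\geq k}1/p_j\leq2/p_k\leq1/2$. By (i), the operators $A_k$ converge in nuclear norm to a nuclear operator $A$, and the forms $\Omega_k$ converge in norm to a continuous alternating form $\Omega$ with $|\Omega(e_1,e_2)|\geq1/2$. We set $T:=e^A$. Since $\|A-A_{k+1}\|\leq2/p_{k+1}$, we have
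\begin{equation}\label{eq:limit}
	\frac1{L_k}\sum_{n=1}^{L_k}\|T^nu_k'\|<\frac1{p_k} \qquad\text{and}\qquad \|T^{L_k}u_k''-q_k(A_k)u_k\|<\frac1{p_k} \qquad\text{for all } k\in\NN.
\end{equation}
By Lemma~\ref{Lem:rotate} the operator $A$ is symmetric with respect to $\Omega$. Hence
\[
Z_0:=\{x\in X \ ; \ \Omega(x,y)=0 \text{ for all } y\in X\}
\]
is a proper closed subspace of $X$ which is invariant under $A$, and therefore under $T$.

\subsection{Dynamical properties of $T$}

\begin{proposition}\label{Pro:growth}
	Statement {\em(b)} of Theorem~\ref{The:main} holds. Moreover, if $\Omega(x,y)\neq0$, then $\|T^n(x+\lambda y)\|\to\infty$ for Lebesgue-almost every $\lambda\in[-1,1]$.
\end{proposition}
\begin{proof}
	Multiplying $x$ and $y$ by the same positive number we may assume that $\|x\|,\|y\|\leq1$. For all large $k$ we have $|\Omega_k(x,y)|\geq1/p_k$. Fix such a $k$ and let $N_k\leq n\leq N_{k+1}$. By (iii),
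	\[
	|e^{nA_{k+1}}x|_{d_{k+1}}+|e^{nA_{k+1}}y|_{d_{k+1}}\geq n^{p_k}.
	\]
	For every $j\geq k+1$ we have $n\leq N_j$ and $d_{k+1}\leq d_j$, so (ii) gives
	\[
	|T^nx-e^{nA_{k+1}}x|_{d_{k+1}}\leq\sum_{j\geq k+1}|e^{nA_{j+1}}x-e^{nA_j}x|_{d_j}\leq\frac12,
	\]
	and the same holds for $y$. Hence $K(\|T^nx\|+\|T^ny\|)\geq n^{p_k}-1$. Since $p_k\to\infty$, this proves (b).

	Let now $J_n:=\{\lambda\in[-1,1] \ ; \ \|T^n(x+\lambda y)\|\leq n\}$. If $\lambda\neq\lambda'$ belong to $J_n$, then
	\[
	\|T^ny\|\leq\frac{2n}{|\lambda-\lambda'|} \qquad\text{and}\qquad \|T^nx\|\leq n+\|T^ny\|.
	\]
	For large $n$ we have $\|T^nx\|+\|T^ny\|\geq n^3$, so the diameter of $J_n$ is at most $4/(n^2-1)$. By the Borel-Cantelli lemma, almost every $\lambda\in[-1,1]$ belongs to only finitely many sets $J_n$.
\end{proof}

The last step is a two-dimensional form of the known principle that fast growth of the norms produces orbits tending to infinity (see \cite{Beauzamy,MV}).

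\begin{proposition}\label{Pro:typical}
	Statement {\em(a)} of Theorem~\ref{The:main} holds.
\end{proposition}
\begin{proof}
	For $r\in\NN$ and $q\in\Qc$ consider the open sets
	\begin{align*}
		U_r&:=\left\{x\in X \ ; \ \tfrac1L\textstyle\sum_{n=1}^L\|T^nx\|<\tfrac1r \text{ for some } L\geq r\right\},\\
		V_{r,q}&:=\left\{x\in X \ ; \ \|T^nx-q(A)x\|<\tfrac1r \text{ for some } n\geq1\right\},\\
		O_r&:=\left\{x\in X \ ; \ \#\{1\leq n\leq L \ ; \ \|T^nx\|>r\}>(1-\tfrac1r)L \text{ for some } L\geq r\right\}.
	\end{align*}
	We claim that they are dense. Fix $u\in\Dc$ and let $k\to\infty$ along the indices for which $(u_k,q_k)=(u,q)$. Then $u_k'\to u$ and $u_k''\to u$, and both $q(A_k)u$ and $q(A)u_k''$ tend to $q(A)u$. By \eqref{eq:limit} we eventually have $u_k'\in U_r$ and $u_k''\in V_{r,q}$, so these two sets are dense. The set $O_r$ contains every vector whose orbit tends to infinity. By Proposition~\ref{Pro:growth}, such vectors accumulate at each point of the dense set $X\setminus Z_0$, and the claim follows.

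	Let $x$ belong to the co-meager set $\bigcap_{r,q}(U_r\cap V_{r,q}\cap O_r)$. The sets $U_r$ show that the averages of $\|T^nx\|$ have lower limit $0$, and hence that $\{n \ ; \ \|T^nx\|<\eps\}$ has upper density $1$ for every $\eps>0$. The sets $O_r$ show that $\{n \ ; \ \|T^nx\|>1/\eps\}$ has upper density $1$ for every $\eps>0$, and hence that the averages are unbounded. Thus $x$ is distributionally irregular and absolutely mean irregular. Finally, the orbit of $x$ under $T=e^A$ lies in
	\[
	Y_x:=\cl{\lspan}\{A^jx \ ; \ j\geq0\},
	\]
	and the sets $V_{r,q}$ show that $\{T^nx \ ; \ n\geq1\}$ is dense in $Y_x$. Therefore $x$ is recurrent and $\cl{\orb_T(x)}=Y_x$.
\end{proof}

\begin{proposition}
	Statement {\em(c)} of Theorem~\ref{The:main} holds.
\end{proposition}
\begin{proof}
	Let $Z$ be a vector subspace containing no vector whose orbit tends to infinity. By Proposition~\ref{Pro:growth}, $\Omega$ vanishes on $Z\times Z$ and hence on $\cl Z\times\cl Z$. Since $\Omega\neq0$, this already shows that $Z$ is not dense.

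	Suppose that $X=\cl Z+\lspan\{y_1,\dots,y_m\}$. Then $Z_0$ contains every $x\in\cl Z$ with $\Omega(x,y_i)=0$ for $1\leq i\leq m$, so $X/Z_0$ is finite-dimensional. By Proposition~\ref{Pro:typical} there is $x\notin Z_0$ such that $\cl{\orb_T(x)}$ is a vector subspace. The image of this subspace in $X/Z_0$ is a non-zero finite-dimensional space on which the operator induced by $T$ has a dense orbit. This is impossible (see \cite[Chapter~2]{GrPe}).
\end{proof}

This completes the proof of Theorem~\ref{The:main}. No step depended on the scalar field, so Question~\ref{Q:manifold} has a negative answer in both the \textbf{real} and the \textbf{complex} case.

\section{Hypercyclic but not weakly mixing operators without bilinear forms}\label{Sec:forms}

We turn to Question~\ref{Q:form}, which is answered by the following result:

\begin{theorem}\label{The:forms}
	Let $X$ be one of the real or complex spaces $c_0(\NN)$ or $\ell^p(\NN)$, $1\leq p<\infty$. There exists an invertible hypercyclic operator $T:X\longrightarrow X$ which is not weakly mixing, and which is not symmetric with respect to any non-zero continuous bilinear map from $X\times X$ into a Hausdorff topological vector space.
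\end{theorem}

We work on the \textbf{complex} space and deduce the real case at the end. We will find polynomials $q_1,\dots,q_4$ such that the vectors $q_j(T)e_1$ are arbitrarily small while $\sum_jq_j(T)^2e_1$ is close to $e_1$. This excludes every bilinear map. Weak mixing is prevented instead by a $2\times2$ determinant, which survives because it is a quadratic form of rank four, whereas the equation of the sphere in $\RR^4$ has rank five. As in the Anosov-Katok method \cite{AK}, the operator is a limit of periodic maps.

\subsection{Periodic models}

\begin{lemma}\label{Lem:Gamma}
	There is a finite set $\Gamma\subset\CC^5$, whose points $\gamma=(\gamma_1,\dots,\gamma_5)$ satisfy $\gamma_1^2+\dots+\gamma_4^2=1$ and $\gamma_5^3=1$, such that:
	\begin{enumerate}[{\em(i)}]
		\item the functions $1,\gamma_1,\dots,\gamma_5$ are linearly independent on $\Gamma$;

		\item if $a_1,\dots,a_4$ are affine functions on $\CC^5$ and $a_1a_4-a_2a_3$ vanishes on $\Gamma$, then it vanishes on $\CC^5$.
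	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\Sigma$ be the product of the unit sphere of $\RR^4$ and the set of cube roots of unity. Suppose that a polynomial of degree at most $2$ vanishes on $\Sigma$. Since $\gamma_5$ takes three values, the coefficients of $1,\gamma_5,\gamma_5^2$ vanish on the sphere. Separating their odd and even parts and using homogeneity, we see that the polynomial is a scalar multiple of $1-\gamma_1^2-\dots-\gamma_4^2$. The polynomials of degree at most $2$ form a finite-dimensional space, so some finite subset $\Gamma\subset\Sigma$ has the same property. This gives (i).

	In (ii) we obtain $a_1a_4-a_2a_3=c\,(1-\gamma_1^2-\dots-\gamma_4^2)$ for some $c\in\CC$. After homogenizing, the left-hand side is a quadratic form of rank at most $4$, while the right-hand side has rank $5$ unless $c=0$.
\end{proof}

Let $\Kc$ be the set of all $(x_1,x_2,x_3,x_4)\in X^4$ such that
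\[
\max\left\{\|x_1-e_1\|,\ \|x_2\|,\ \|x_3\|,\ \|x_4-e_1\|\right\}\leq1/3.
\]

\begin{definition}
	A {\em periodic model of size $d$} is a triple $(\Lambda,\Phi,\zeta)$, where $\Lambda$ is a set with $d$ elements and:
	\begin{enumerate}[--]
		\item $\Phi:X_d\longrightarrow\CC^\Lambda$ is a linear isomorphism which sends $e_1$ to the constant function $1$ and satisfies, for the pointwise product of $\CC^\Lambda$,
		\begin{equation}\label{eq:det}
			\Phi x_1\cdot\Phi x_4\neq\Phi x_2\cdot\Phi x_3 \quad\text{ for every } (x_1,x_2,x_3,x_4)\in\Kc\cap X_d^4;
		\end{equation}

		\item $\zeta\in\CC^\Lambda$ is an injective function whose values are roots of unity with positive imaginary part.
	\end{enumerate}
	The {\em operator} of the model acts on $X_d$ by $x\mapsto\Phi^{-1}(\zeta\cdot\Phi x)$, and it acts by the same matrix on each of the following blocks of $d$ consecutive coordinates of $X$.
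\end{definition}

In \eqref{eq:det} we only require the two functions to differ at some point of $\Lambda$.

\begin{lemma}\label{Lem:periodic}
	Let $S$ be the operator of a periodic model of size $d$, let $v\in X_d$ and let $\eta>0$. There exist a periodic model of larger size with operator $S'$, an integer $n\geq1$ and polynomials $q_1,\dots,q_4$ with real coefficients such that
	\[
	\|S'-S\|<\eta,\qquad \|(S')^ne_1-v\|=\eta,\qquad \|q_j(S')e_1\|=\eta \ \ (1\leq j\leq4),\qquad \sum_{j=1}^4q_j(S')^2e_1=e_1.
	\]
\end{lemma}
\begin{proof}
	Let $(\Lambda,\Phi,\zeta)$ be the given model and let $m:=\#\Gamma$. Complete $1,\gamma_1,\dots,\gamma_5$ to a basis of $\CC^\Gamma$ with functions $\chi_6,\dots,\chi_{m-1}$. We split each $x\in X_{dm}$ into $m$ consecutive blocks $x^{0},\dots,x^{m-1}$, regarded as elements of $X_d$. Put $\Lambda':=\Lambda\times\Gamma$, and regard functions on $\Lambda$ or on $\Gamma$ as functions on $\Lambda'$. For $\sigma\geq0$ define $\Phi_\sigma:X_{dm}\longrightarrow\CC^{\Lambda'}$ by
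	\[
	\Phi_\sigma x:=\Phi x^0+\frac1\eta\sum_{j=1}^4\gamma_j\,\Phi x^j+\frac1\eta(\gamma_5-\Phi v)\,\Phi x^5+\sigma\sum_{j=6}^{m-1}\chi_j\,\Phi x^j.
	\]
	Then $\Phi_\sigma e_1=1$. If $\sigma>0$ and $\lambda\in\Lambda$ is fixed, the functions of $\gamma$ that multiply the numbers $(\Phi x^j)(\lambda)$ form a basis of $\CC^\Gamma$. Hence $\Phi_\sigma$ is an isomorphism for every $\sigma>0$.

	We first check that $\Phi_0$ satisfies \eqref{eq:det}. Let $(x_1,\dots,x_4)\in\Kc\cap X_{dm}^4$. The first blocks $(x_1^0,\dots,x_4^0)$ belong to $\Kc\cap X_d^4$, so there is $\lambda\in\Lambda$ with
	\[
	\left(\Phi x_1^0\cdot\Phi x_4^0-\Phi x_2^0\cdot\Phi x_3^0\right)(\lambda)\neq0.
	\]
	For $1\leq l\leq4$, the formula for $(\Phi_0x_l)(\lambda,\gamma)$ defines an affine function $a_l$ of $\gamma\in\CC^5$. The last display says that $a_1a_4-a_2a_3$ does not vanish at the point $(0,0,0,0,(\Phi v)(\lambda))$. By Lemma~\ref{Lem:Gamma} it does not vanish identically on $\Gamma$, as required. Since $\Kc\cap X_{dm}^4$ is compact, we can now fix $\sigma>0$ such that $\Phi':=\Phi_\sigma$ also satisfies \eqref{eq:det}.

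	Choose pairwise distinct rational numbers $\theta_\gamma$ ($\gamma\in\Gamma$) with $\exp(2\pi i\theta_\gamma)=\gamma_5$. For $n\in\NN$ such that $\zeta^n=1$, set
	\[
	\zeta'(\lambda,\gamma):=\zeta(\lambda)\exp(2\pi i\theta_\gamma/n).
	\]
	For large $n$ these values are distinct roots of unity with positive imaginary part, so $(\Lambda',\Phi',\zeta')$ is a periodic model. Let $S'$ be its operator. Since $S$ acts blockwise, we have $\Phi'Sx=\zeta\cdot\Phi'x$ for every $x\in X_{dm}$. As $\zeta'\to\zeta$ when $n\to\infty$, the restriction of $S'-S$ to $X_{dm}$ tends to $0$. This restriction has the same norm as $S'-S$, so we can fix $n$ with $\|S'-S\|<\eta$.

	We have $\Phi'((S')^ne_1-v)=\gamma_5-\Phi v=\Phi'(\eta e_{5d+1})$, and therefore $\|(S')^ne_1-v\|=\eta$. The values of $\zeta'$ and their conjugates are pairwise distinct, so Lagrange interpolation gives polynomials $q_j$ with real coefficients such that $q_j(\zeta')=\gamma_j$ on $\Lambda'$, for $1\leq j\leq4$. Then $q_j(S')e_1=\eta e_{jd+1}$, and $\sum_jq_j(S')^2e_1=e_1$ because $\gamma_1^2+\dots+\gamma_4^2=1$.
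\end{proof}

\subsection{Proof of Theorem~\ref{The:forms}}

Fix a dense sequence $(v_k)_{k\in\NN}$ in $X$ with $v_k\in X_k$. We start with $\eta_1:=1/4$ and with the periodic model of size $1$ whose operator is $T_1:=iI$. It satisfies \eqref{eq:det} because $(2/3)^2>(1/3)^2$. Given a periodic model of size $d_k\geq k$ with operator $T_k$, and given $\eta_k$, we apply Lemma~\ref{Lem:periodic} with $v_k$ and $\eta_k$. We obtain the next model, with operator $T_{k+1}$, together with an integer $n_k$ and polynomials $q_{k,1},\dots,q_{k,4}$. We then choose $0<\eta_{k+1}\leq\eta_k/2$ so small that every operator $S$ with $\|S-T_{k+1}\|\leq2\eta_{k+1}$ satisfies
\begin{equation}\label{eq:three}
	\|S^{n_k}e_1-v_k\|<2\eta_k, \qquad \max_{1\leq j\leq 4}\|q_{k,j}(S)e_1\|<2\eta_k, \qquad \Big\|\sum_{j=1}^4q_{k,j}(S)^2e_1-e_1\Big\|<\eta_k.
\end{equation}
The operators $T_k$ converge in norm to an operator $T$ which satisfies \eqref{eq:three} for every $k$. It is invertible since $\|T-iI\|\leq1/2$, and $e_1$ is a hypercyclic vector for $T$ by the first inequality in \eqref{eq:three}.

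Suppose that $T\oplus T$ were hypercyclic. Then there would be $x,y\in X$ and $n\in\NN$ such that $(x,y,T^nx,T^ny)$ lies in the interior of $\Kc$. We may take $x,y\in c_{00}$, and then $(x,y,T_k^nx,T_k^ny)\in\Kc\cap X_{d_k}^4$ for large $k$. But in the $k$-th model $(\Lambda,\Phi,\zeta)$ we have
\[
\Phi x\cdot\Phi T_k^ny=\zeta^n\cdot\Phi x\cdot\Phi y=\Phi y\cdot\Phi T_k^nx,
\]
which contradicts \eqref{eq:det}. Hence $T$ is not weakly mixing.

Finally, let $b$ be a continuous real-bilinear map from $X\times X$ into a Hausdorff topological vector space, and assume that \eqref{eq:symmetric} holds. Since the polynomials $q_{k,j}$ are real, \eqref{eq:three} gives, for all $r,s\geq0$,
\begin{align*}
	b(T^re_1,T^se_1)&=\lim_{k\to\infty}\sum_{j=1}^4b\left(T^rq_{k,j}(T)^2e_1,\,T^se_1\right)\\
	&=\lim_{k\to\infty}\sum_{j=1}^4b\left(T^rq_{k,j}(T)e_1,\,T^sq_{k,j}(T)e_1\right)=0.
\end{align*}
The orbit of $e_1$ is dense, so $b=0$. This proves the \textbf{complex} case. We have excluded all real-bilinear maps, and each of the complex spaces considered is isomorphic, as a real space, to its real counterpart. The \textbf{real} case therefore follows by restricting scalars. \qed

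\section{Final comments and open problems}\label{Sec:final}

The operator of Theorem~\ref{The:main} is the time-one map of the uniformly continuous group $(e^{sA})_{s\in\RR}$. For $n\leq s\leq n+1$ the norms $\|e^{sA}x\|$ and $\|T^nx\|$ agree up to a factor $e^{\|A\|}$. Hence the version of Question~\ref{Q:manifold} for $C_0$-semigroups also has a negative answer in every separable infinite-dimensional Banach space.

This operator has many irregular manifolds. For a typical vector $x$, the Herrero-Bourdon theorem applied to the restriction of $T$ to $Y_x=\cl{\orb_T(x)}$ gives one which is dense in $Y_x$. However, the closure of every irregular manifold has infinite codimension. Note also that $T$ is not cyclic: since $T$ is symmetric with respect to the alternating form $\Omega$, this form vanishes on every cyclic subspace. Our argument relies on this fact and on the behaviour of $T\oplus T$, and it does not decide the following questions:

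\begin{problems}
	Let $T$ be a densely Li-Yorke chaotic operator on a separable Banach space.
	\begin{enumerate}[(A)]
		\item If $T$ is cyclic, does it admit a dense irregular manifold?

		\item If $T\oplus T$ is densely Li-Yorke chaotic, does $T$ admit a dense irregular manifold?

		\item If $T$ admits a dense irregular manifold, is $T\oplus T$ densely Li-Yorke chaotic?
	\end{enumerate}
\end{problems}

For recurrence the analogue of (C) has a negative answer, since \cite{GLP} contains operators for which every vector is recurrent although $T\oplus T$ is not recurrent.

\end{document}
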